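# Spin-orbit coupled Bose gas at finite temperature beyond the mean-field limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study bosons with Weyl spin-orbit coupling in $d=3$ and with Rashba coupling in $d=2$, interacting at $T>0$ through a repulsive pair potential of finite range. With mean-field interactions, neither system condenses at a wavevector $Q\neq0$. We take the thermodynamic limit, then send the coupling $g$ to zero, and determine rigorously the leading interaction term of the grand potential, which is of order $g^{1/3}$. For the Weyl gas we also treat the dilute limit, where a potential of arbitrary strength enters only through its scattering length $a$. The limiting equation of state has a first-order transition to a phase with a nonzero quasi-average at $Q\neq0$. The transition density diverges with the range of the potential, which explains why the mean-field model misses this phase. For the dilute Weyl gas we obtain the equation of state in closed form, with $T_c\propto(an^3)^{1/2}$ and a universal density jump of about 18%.

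## I. Introduction

Isotropic spin-orbit (S-O) coupling moves the minimum of the one-particle energy onto a circle or a sphere in momentum space. The enlarged density of states prevents the ideal gas from condensing at $T>0$ [1,2]. Any modulated Bose-Einstein condensate (BEC) must therefore be produced by the interactions.

Jakubczyk and Napiórkowski [3] solved the problem for mean-field repulsion, that is, in the Kac limit of infinite range. They found no modulated BEC at any density, for Rashba coupling in $d\le3$ and for Weyl coupling in $d\le4$. The only condensate of their model is uniform and belongs to the upper band, whose population is separately conserved.

For finite-range forces, the available results are approximate or numerical. Ozawa and Baym [4] found a first-order transition in the three-dimensional Rashba gas within Bogoliubov-Hartree-Fock theory, and left open whether it survives a better approximation. Brazovskii's self-consistent theory [5] predicts such transitions for classical fields with a sphere of soft modes and has been applied to helimagnets [6]. The planar Rashba gas has been studied by renormalization methods [7] and classical-field simulations [8], and the Weyl gas by expansion around an assumed condensate [9]. The rigorous results on the free energy [10] and condensation [11] of dilute Bose gases concern the dispersion $p^2$.

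Here we derive the thermodynamics of the Weyl gas and the planar Rashba gas from the many-body Hamiltonian, with no assumption about the state. We prove that a Hartree-Fock functional of Brazovskii's type is asymptotically exact. It contains an exchange energy, absent in the Kac limit, which drives a first-order transition to a modulated condensate. These statements concern the limit $g\to0$, taken after the thermodynamic limit and before the symmetry-breaking field is removed. We do not claim infinite-range order at fixed $g>0$.

Sec. II defines the model and proves the formula for the grand potential. Sec. III derives the phase diagram and relates it to Ref. [3]. Sec. IV lists what remains open.

## II. Model and its solution

We consider pseudospin-1/2 bosons in a periodic box of volume $V=L^d$. The one-body Hamiltonian is $p^2/2m-v\,\sigma\cdot p+mv^2/2$, with $\sigma\cdot p=\sum_{i\le d}\sigma_ip_i$. This is Weyl coupling for $d=3$ and, up to a spin rotation, Rashba coupling for $d=2$. In units $\hbar=k_B=2m=mv=1$,

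$$\hat H=\sum_i\big(\sigma^{(i)}\!\cdot p^{(i)}-1\big)^2+\hat U,\qquad \hat U=\sum_{i<j}U(x_i-x_j).\tag{1}$$

The lower band $\epsilon_p=(|p|-1)^2$ vanishes on the unit sphere $\mathbb S$. We denote its annihilation operators by $\hat A_p$ and its spinors by $u_p$. On $\mathbb S$ one has $|u_p^\dagger u_q|^2=(1+p\cdot q)/2$.

Let $w\ge0$ be radial, continuous and compactly supported, with $w(0)>0$. We treat two regimes.

**(A) Weak coupling, $d=2,3$.** Here $U=gw$, with $\int w=1$ and $\hat w(q)\ge0$ for $|q|\le2$. The last condition holds if $w$ is of positive type or has range at most $\pi/4$. We put $\bar w(dx)=w(x)dx$.

**(B) Dilute limit, $d=3$.** Here $w$ has scattering length 1, $U(x)=a^{-2}w(x/a)$ and $g=8\pi a$. By scaling, this is a fixed potential with $mva/\hbar\to0$. We let $\bar w$ be the unit point mass at the origin. The solution of $-2\Delta f+Uf=0$ with $f(\infty)=1$ equals $1-a/|x|$ outside the support of $U$, and

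$$\int Uf=\int\big(Uf^2+2|\nabla f|^2\big)=g.\tag{2}$$

With $\alpha=\pi|\mathbb S|/(2\pi)^d$, the relevant scales of momentum and density are

$$\delta=(\alpha Tg)^{1/3},\qquad n_*=\alpha T/\delta,\qquad gn_*=\delta^2 .\tag{3}$$

The pair potential does not conserve the band populations, so there is one chemical potential, which we write as $\delta^2\mu$. We couple a field $\lambda\ge0$ to a mode $Q$ that tends to a point $e\in\mathbb S$ as $L\to\infty$. The grand potential density is

$$\omega=-\frac TV\log\mathrm{Tr}\exp\Big\{-\frac1T\Big[\hat H-\delta^2\mu\hat N-\delta^2\lambda\sqrt{n_*V}\,(\hat A_Q+\hat A_Q^\dagger)\Big]\Big\}.\tag{4}$$

Let $\omega_0$ be the infinite-volume grand potential density of the ideal gas at zero chemical potential, and put $\tilde\omega=(\omega-\omega_0)/(gn_*^2)$.

The solution involves a condensate density $n_0\ge0$ and an angular distribution $\nu$ of thermal particles. Let $d\hat p$ be the normalized measure on $\mathbb S$, and define

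$$K(p,q)=\frac{1+p\cdot q}{2}\int e^{i(p-q)\cdot x}\,\bar w(dx),\qquad \rho=n_0+\nu(\mathbb S),$$

$$\Phi=\Phi_0+\Phi_1-\mu\rho,\qquad \Phi_0=\int\frac{d\hat p}{\nu(p)},\tag{5}$$

$$\Phi_1=\frac{\rho^2}2+n_0\int K(e,p)\,\nu(dp)+\frac12\iint K(p,q)\,\nu(dp)\nu(dq).$$

Here $\nu$ is a positive measure and $\nu(p)$ is the density of its absolutely continuous part. The kernel $K$ is nonnegative and positive semidefinite. The functional is coercive and weakly lower semicontinuous, so it has minimizers. By smoothing and Jensen's inequality, continuous positive densities give the same infimum.

**Main result.** *In both regimes, for every $T>0$, $\mu\in\mathbb R$ and $\lambda\ge0$,*

$$\lim_{g\to0}\ \limsup_{L\to\infty}\big|\tilde\omega-\Omega(\mu,\lambda)\big|=0,\qquad \Omega(\mu,\lambda)=\min_{n_0,\nu}\big[\Phi-2\lambda\sqrt{n_0}\,\big].\tag{6}$$

The rest of this section proves Eq. (6). The symbol $o(1)$ refers to $L\to\infty$ followed by $g\to0$, with auxiliary parameters fixed. We use the standard entropy and trace inequalities collected in Ref. [12].

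We call the lower-band modes with $||p|-1|\le1/2$ *soft*. To their coherent-state amplitudes $z_p$ we associate the fields

$$\psi(x)=\frac1{\sqrt{n_*V}}\sum_{p\ \rm soft}z_pu_pe^{ip\cdot x},\qquad F(x,y)=\frac{\psi(x)\otimes\psi(y)}{1+(|\psi(x)|^2+|\psi(y)|^2)/R}.\tag{7}$$

For a fixed cutoff $R$, the function $F$ and its derivatives with respect to $\psi$ are bounded.

In regime (B) we call the modes of either band with $|p|\ge q_c=\delta^{-1/3}$ *high*. We also let $D$ be $1-f$ times a fixed smooth radial cutoff, equal to 1 for $|x|\le1/2$ and to 0 for $|x|\ge1$. Then

$$-2\Delta D=Uf+gr,\qquad \|\nabla D\|_2^2=\|\nabla f\|_2^2+O(g^2),\qquad \|D\|_1+\|D\|_2+\|\nabla D\|_1=O(g),\tag{8}$$

where $r$ is a fixed smooth function of compact support.

### A. Upper bound on the grand potential

For $M>0$, the substitution $|p|=1+\delta y$ gives

$$\int_{\rm soft}\frac{d^dp}{(2\pi)^d}\,\frac1{e^{(\epsilon_p+\delta^2M)/T}-1}=n_*\big[M^{-1/2}+o(1)\big].\tag{9}$$

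The integral is also bounded by $Cn_*M^{-1/2}$. Integration over $M$ shows that a gap $\delta^2M$ raises the ideal grand potential by $gn_*^2[2\sqrt M+o(1)]$.

Fix $n_0$ and a continuous $\nu>0$. Put the soft modes in the ideal Gibbs state with the direction-dependent gap $M=\nu^{-2}$, and displace the mode $Q$ by $\sqrt{n_0n_*V}$. This state is a Gaussian mixture of coherent states $|z\rangle$. Put all other modes in the ideal Gibbs state at zero chemical potential, where their density is $O(1)$.

The kinetic energy and entropy contribute $\int(2\sqrt M-M\nu)\,d\hat p=\Phi_0$ to $\tilde\omega$. Wick's theorem gives

$$\tfrac12\int\bar w(dx)\,\mathbb E\,|\psi(x)|^2|\psi(0)|^2=\Phi_1+o(1).\tag{10}$$

In regime (A) the left side is the interaction energy in units of $gn_*^2V$, up to $O(1/n_*)$. The Gibbs variational principle yields $\tilde\omega\le\Omega+o(1)$.

In regime (B) we add pair correlations that depend on $z$, in the spirit of Ref. [13]. Let $\Lambda$ be the symmetric kernel $\Lambda_0(x,y)=-n_*D(x-y)F(x,y)$, projected onto the high modes in both variables. By Eq. (8),

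$$\sup|\Lambda-\Lambda_0|=O(n_*gq_c^3)=o(n_*),\qquad \sup_x\|\Lambda(x,\cdot)\|_2=O(n_*gq_c^{3/2})=o(1).$$

Given $z$, put the high modes in the squeezed vacuum with pair expectation $\Lambda$. Its one-body matrix $\gamma$ satisfies $\gamma\le\gamma(1+\gamma)=\Lambda\Lambda^\dagger$. Its density is therefore $o(1)$, and its mean kinetic energy per volume is at most

$$n_*^2\|\nabla f\|_2^2\ \mathbb E|F(0,0)|^2+o(gn_*^2).$$

Wick's theorem at fixed $z$ gives the interaction energy per volume

$$\tfrac12n_*^2\int U(x)\,\mathbb E\big|\psi(x)\otimes\psi(0)-(1-f(x))F(x,0)\big|^2dx+o(gn_*^2).$$

A separable state has at least the entropy of either marginal. We thus lose only the thermal contribution of the high modes, which is exponentially small in $q_c$. As $R\to\infty$, Eqs. (2) and (10) show that the two energies add up to $gn_*^2\Phi_1$. Again $\tilde\omega\le\Omega+o(1)$.

### B. Reduction to a classical field

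Let $\langle\cdot\rangle$ be the Gibbs state averaged over translations. From now on $\mathbb E$ refers to its Husimi distribution for the soft modes [14], so that $\psi$ is a stationary random field. Put $\bar\rho=\mathbb E|\psi(0)|^2$.

We compare with the ideal gas at chemical potential $-\delta^2$. Let $\alpha\delta Vs$ and $\alpha\delta Vs'$ be the relative entropies of the soft modes and of the remaining modes. Relative entropy is convex, and it is superadditive for a product reference state. With Eq. (9) this gives

$$\tilde\omega\ge2+s+s'+\frac{\langle\hat U\rangle}{gn_*^2V}-(\mu+1)\frac{\langle\hat N\rangle}{n_*V}-\frac{2\lambda\,\mathbb E|z_Q|}{\sqrt{n_*V}}-o(1).\tag{11}$$

Split the field operator as $\hat\Psi=\hat b+\hat c$, with $\hat b$ soft. In regime (B), split further $\hat c=\hat c_m+\hat c_h$, with $\hat c_h$ high. Write $\|X\|^2=\langle X^\dagger X\rangle$, summed over components.

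For any set of non-soft modes and $0<\theta<1$, the Gibbs inequality gives

$$\theta\sum_i\epsilon_i\langle\hat N_i\rangle\le gn_*^2Vs'-T\sum_i\log\big(1-e^{-(1-\theta)\epsilon_i/T}\big).\tag{12}$$

Take $\theta=1/2$ for all these modes, and $\theta=1-1/q_c$ for the high ones. This yields

$$n_c:=\|\hat c(0)\|^2\le C(1+\delta s'),\qquad \|\nabla\hat c_h(0)\|^2\le gn_*^2\big[s'+o(1)(1+s')\big].\tag{13}$$

In particular, $\langle\hat N\rangle/(n_*V)=\bar\rho+o(1)(1+s')$.

We next prove that

$$s'+\frac{\langle\hat U\rangle}{gn_*^2V}\ge I_R-o(1)(1+\bar\rho+s'),\qquad I_R=\frac12\int\bar w(dx)\,\mathbb E\big[F(x,0)^\dagger\,\psi(x)\otimes\psi(0)\big].\tag{14}$$

The method is to complete squares with the scattering solution, as in Ref. [15], but with a bounded operator in place of the condensate.

Let $\hat F=n_*\int F\,|z\rangle\langle z|\prod_pd^2z_p/\pi$. Its operator norm is $O(n_*)$, and $\|\hat F\|^2\le n_*^2\mathbb E|F|^2$. A commutator with $\hat b$ or $\hat b^\dagger$ differentiates the symbol and gains a factor $O(n_*^{-1/2})$. Moving the annihilators to the left, we find

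$$\big\langle\hat F^\dagger\,\hat b(x)\otimes\hat b(0)\big\rangle=n_*^2\,\mathbb E\big[F^\dagger\psi(x)\otimes\psi(0)\big]+O(n_*)(1+\bar\rho).\tag{15}$$

For any family $\hat F_x$ of these operators and any function $h$, normal ordering gives

$$\Big\|\int h(x)\hat F_x\,\hat c^\dagger(x)\,dx\Big\|^2\le\int|h(x)|^2\|\hat F_x\|^2dx+Cn_*^2\|h\|_1^2\,n_c .\tag{16}$$

Here one spin index is contracted, and we used that $[\hat c(x),\hat c^\dagger(y)]$ is the kernel of a projection. The same bound holds for $\hat c_h$.

In regime (A), set $f=1$ and $\hat F=\hat F(x,0)$. In regime (B), set $\hat F=\hat F(0,0)$. Integrating $\|\hat\Psi(x)\otimes\hat\Psi(0)-f(x)\hat F\|^2\ge0$ against $U/2$ gives

$$\frac{\langle\hat U\rangle}V\ge\int Uf\,\mathrm{Re}\big\langle\hat F^\dagger\hat\Psi(x)\otimes\hat\Psi(0)\big\rangle dx-\frac{n_*^2}2\int Uf^2\,\mathbb E|F|^2dx.\tag{17}$$

The $\hat b\hat b$ term is given by Eq. (15). The $\hat b\hat c$ terms are at most $Cg\|\hat b^\dagger\hat F\|\,\|\hat c\|\le Cgn_*^{3/2}(1+\bar\rho)^{1/2}n_c^{1/2}$. In regime (A), Eq. (16) with $h=w$ bounds the $\hat c\hat c$ term by $Cgn_*(1+n_c)$.

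In regime (B), the $\hat c\hat c$ terms that contain $\hat c_m$ are at most $Cgn_*(q_c^3+n_c)^{1/2}n_c^{1/2}$, and $q_c^3=O(n_*)$. In the $\hat c_h\hat c_h$ term we insert $Uf=-2\Delta D-gr$ and bound the part with $r$ by Eq. (16). After integration by parts and a translation, what remains is

$$2\,\mathrm{Re}\Big\langle\int\nabla D(x)\,\hat F(-x,-x)^\dagger\hat c_h(-x)\,dx\cdot\nabla\hat c_h(0)\Big\rangle\ge-\|\nabla\hat c_h(0)\|^2-n_*^2\|\nabla D\|_2^2\,\mathbb E|F|^2-Cg^2n_*^2n_c ,$$

again by Eq. (16). By Eqs. (2), (8) and (13), the main terms in both regimes combine into $\int\bar w(dx)\,\mathbb E[F^\dagger\psi\otimes\psi-|F|^2/2]$. Since $|F|^2\le F^\dagger\psi\otimes\psi$, Eq. (14) follows.

We now extract a limit. The integrand of $I_R$ is $R$-Lipschitz in $|\psi(x)|^2$, and $\mathbb E\big||\psi(x)|^2-|\psi(0)|^2\big|\le3|x|\bar\rho$. For every $\varepsilon>0$, therefore,

$$I_R\ge\frac R2\,\bar w(|x|\le\varepsilon)\Big[\tfrac13\,\mathbb E\big(|\psi(0)|^2;\,|\psi(0)|^2>R\big)-3\varepsilon\bar\rho\Big].\tag{18}$$

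For $\varepsilon=1/18$ the bracket is at least $\bar\rho/6-R/3$. Take $R$ large and apply Eq. (14) to half of the corresponding terms in Eq. (11). The upper bound of Sec. II A then shows that $\bar\rho$, $s$, $s'$ and $\langle\hat U\rangle/(gn_*^2V)$ are bounded. Hence $\limsup I_R$ is bounded uniformly in $R$. By Eq. (18) with small $\varepsilon$, the variables $|\psi(0)|^2$ are uniformly integrable.

It suffices to prove the lower bound along sequences $g\to0$ on which $L$ grows fast enough for all the preceding estimates, and $L\ge1/g$. The fields are band-limited with bounded variance, so they are tight among smooth functions. Along a subsequence, $s$ and $\tilde\omega$ converge, and $\psi$ converges in law together with its second moments.

The analogue of Eq. (12) for soft modes shows that those at a fixed distance from $\mathbb S$ carry density $O(1)$. The limiting field therefore satisfies

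$$-i\sigma\cdot\nabla\psi=\psi,\qquad I_\infty:=\tfrac12\int\bar w(dx)\,\mathbb E|\psi(x)|^2|\psi(0)|^2<\infty.\tag{19}$$

It also has $\mathbb E|\psi(0)|^4<\infty$. In regime (A) this follows from $w(0)>0$ and the mean-value property of the Helmholtz equation.

### C. Coherent and thermal components

The limiting field need not be Gaussian. We define its coherent component as the part that can be recovered from a noisy observation. Conditioning on such an observation is borrowed from Eldan's measure decompositions [16]. The recovery argument was suggested by the Katz-Trevisan bound for locally decodable codes [17].

Let $\zeta$ be an independent circular Gaussian field with covariance $\int e^{ip\cdot(x-y)}u_pu_p^\dagger\,d\hat p$. Fix $\tau>0$ and put $Y=\psi+\sqrt\tau\,\zeta$. Up to null sets, let $\mathcal P$ be the $\sigma$-algebra of events determined both by $\psi$ and by $Y$. Let $\mathcal I$ consist of the translation-invariant events of $\psi$. Define

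$$\phi=\mathbb E[\psi\,|\,\mathcal P],\qquad\eta=\psi-\phi.$$

We claim that *$\mathcal I\subset\mathcal P$, and that, given $\mathcal P$, the field $\eta$ is centered Gaussian with an $\mathcal I$-measurable covariance.*

Translations act unitarily on square-integrable random variables. Let $\Pi$ and $\Pi_0$ be their spectral projections onto $\mathbb S$ and $\{0\}$. Both preserve the functions of $\psi$ and the functions of $Y$. On functions of $\psi$, $\Pi_0=\mathbb E[\,\cdot\,|\mathcal I]$.

The product of a function of $\psi$ and a function of $\zeta$ has as its spectral measure the convolution of theirs. Moreover, two distinct translates of $\mathbb S$ meet in a set of zero surface measure. Hence, if $\mathfrak m\ll d\hat p$ and $\mathfrak m'$ is any finite measure, $\mathfrak m*\mathfrak m'$ has no atoms and

$$(\mathfrak m*\mathfrak m')(\mathbb S)=\mathfrak m(\mathbb S)\,\mathfrak m'(\{0\}).\tag{20}$$

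Let $\ell$ be a real-valued, real-linear function of finitely many field values, and let $B$ be bounded and $\mathcal P$-measurable. Put $X=Be^{i\ell(\psi)}$ and

$$\tilde X=B\,e^{i\ell(Y)+\tau\mathbb E\ell(\zeta)^2/2}=X\big[1+i\sqrt\tau\,\ell(\zeta)+\mathcal R\big].$$

If $\mathfrak m$ is the spectral measure of $\sqrt\tau\ell(\zeta)$, that of $\mathcal R$ is $\sum_{n\ge2}\mathfrak m^{*n}/n!$. It follows that $\Pi_0\tilde X=\mathbb E[X|\mathcal I]$. Taking $B=1$ and using the density of the span of the exponentials, we get $\mathcal I\subset\mathcal P$.

Equation (20) also gives $\Pi\tilde X=\Pi X+i\,\mathbb E[X|\mathcal I]\sqrt\tau\,\ell(\zeta)$, that is,

$$\Pi X-i\,\mathbb E[X|\mathcal I]\,\ell(\psi)=\Pi\tilde X-i\,\mathbb E[X|\mathcal I]\,\ell(Y).\tag{21}$$

The left side is a function of $\psi$ and the right side a function of $Y$, so both are $\mathcal P$-measurable.

Since $\mathcal P$ is translation invariant, $\ell(\eta)$ lies in the range of $\Pi$. It is also orthogonal to all $\mathcal P$-measurable variables. Pairing it with Eq. (21) gives

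$$\mathbb E[\ell(\eta)X]=i\,\mathbb E[C_\ell X],\qquad C_\ell=\mathbb E[\ell(\eta)^2|\mathcal I].$$

Replace $\ell$ by $t\ell$ and $B$ by $Be^{-it\ell(\phi)}$. The function $\varphi(t)=\mathbb E[e^{it\ell(\eta)}|\mathcal P]$ then obeys Stein's equation $\varphi'=-tC_\ell\varphi$. Thus $\varphi=e^{-t^2C_\ell/2}$, which proves the claim.

We introduce the random variables $n_0=\mathbb E[|\phi(0)|^2|\mathcal I]$ and $\rho=\mathbb E[|\psi(0)|^2|\mathcal I]$.

Let $\psi_e$ be the spectral component of $\psi(0)$ at the single point $e$. The noise has no such component, so $\psi_e$ is $\mathcal P$-measurable and equals $\phi_e$. Before the limit, $\mathbb E|z_Q|/\sqrt{n_*V}\le\mathbb E|(\chi\psi)(0)|$ for every smooth Fourier multiplier $\chi$ equal to 1 near $e$. Passing to the limit and shrinking its support gives

$$\limsup\frac{\mathbb E|z_Q|}{\sqrt{n_*V}}\le\mathbb E|\psi_e|\le\mathbb E\sqrt{n_0}.\tag{22}$$

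### D. Interaction energy

The coherent component may contain many wavevectors, and the thermal component may be paired. We show that neither possibility improves on a single plane wave.

Time reversal $\Theta\psi=i\sigma_2\bar\psi$ commutes with $-i\sigma\cdot\nabla$. Both columns of the matrix $\psi^\sharp=(\psi,\Theta\psi)$ therefore lie in the lower band, and $\psi^{\sharp\dagger}\psi^\sharp=|\psi|^2\mathbb 1$. Define a positive matrix-valued measure on $\mathbb S$ by

$$\mathbb E\big[\eta^\sharp(0)^\dagger\eta^\sharp(x)\,\big|\,\mathcal I\big]=\int e^{ip\cdot x}G_\eta(dp),$$

and define $G_\phi$ in the same way. Their total masses are $(\rho-n_0)\mathbb 1$ and $n_0\mathbb 1$.

The spectrum of $|\phi|^2$ lies in $|q|\le2$, where the Fourier transform of $\bar w$ is nonnegative. Keeping only $q=0$ gives

$$\int\bar w(dx)\,\mathbb E\big[|\phi(x)|^2|\phi(0)|^2\big|\mathcal I\big]\ge n_0^2 .$$

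Now expand $|\psi|^2=|\phi|^2+\mathrm{tr}(\phi^{\sharp\dagger}\eta^\sharp)+|\eta|^2$ and apply Wick's theorem to $\eta$:

$$I_\infty\ge\mathbb E\Big[\frac{\rho^2}2+\frac12\iint K\,\mathrm{tr}\big(G_\phi(dp)G_\eta(dq)\big)+\frac14\iint K\,\mathrm{tr}\big(G_\eta(dp)G_\eta(dq)\big)\Big].\tag{23}$$

Choose, $\mathcal I$-measurably, a point $e'\in\mathbb S$ and a unit vector $\xi\in\mathbb C^2$ that minimize $\int K(e',q)\,\xi^\dagger G_\eta(dq)\xi$. Put $\nu=\xi^\dagger G_\eta\xi$. The second term of Eq. (23) is then at least $n_0\int K(e',q)\,\nu(dq)$.

The orthogonal vector $\xi'=(-\bar\xi_2,\bar\xi_1)$ satisfies $\eta^\sharp\xi'=\Theta(\eta^\sharp\xi)$. Hence $\xi'^\dagger G_\eta\xi'$ is the reflection of $\nu$ under $p\to-p$. In the basis $(\xi,\xi')$, the off-diagonal entries contribute nonnegatively to the third term, because $K$ is positive semidefinite. We conclude that

$$I_\infty\ge\mathbb E\,\Phi_1(n_0,\nu),\tag{24}$$

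with $e'$ in place of $e$. By rotation invariance, this replacement does not affect the minimum in Eq. (6).

### E. Entropy of the thermal component

It remains to show that the entropy produces $\Phi_0$ with this same $\nu$.

Choose smooth functions $\chi_j\ge0$ of the direction of $p$, with $\sum_j\chi_j^2=1$ and supports of diameter at most $\varepsilon$. Take the family symmetric under $p\to-p$. Put $m_j=\int\chi_j^2d\hat p$ and $\nu_j=\int\chi_j^2d\nu$. Let $\psi_j^\sharp$ be $\psi^\sharp$ filtered by the Fourier multiplier $\chi_j$.

For the moment, let $\xi$, $M_j$ and $\phi_j$ be arbitrary bounded functions of finitely many values of $Y$, almost surely continuous under the limiting law. We require $\xi,\phi_j\in\mathbb C^2$, $|\xi|=1$ and $\inf M_j>0$. Evaluating them on $Y(\cdot+x)$ makes them functions of $x$.

We return to finite $g$ and $L$. There we take $\zeta$ to be an independent sample from the Husimi distribution of the reference gas, and again put $Y=\psi+\sqrt\tau\zeta$. By Eq. (9), this $\zeta$ converges to the field used in Sec. II C.

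Put $\vartheta=\tau/(1+\tau)$. If $\psi$ also had the reference distribution, its law given $Y$ would be proportional to $\exp[-\alpha\delta(\psi-\psi_0,(A+1)(\psi-\psi_0))]$, where

$$\psi_0=\frac Y{1+\tau},\qquad A_p=\frac T{\vartheta\delta^2}\big(1-e^{-(\epsilon_p+\delta^2)/T}\big)-1 .$$

For small $g$ we have $A\ge0$. Relative entropy decreases under the Husimi measurement. By the chain rule, $\alpha\delta Vs$ is therefore at least the mean relative entropy of the true law of $\psi$ given $Y$ with respect to this Gaussian.

Regard the soft fields as a real Hilbert space and define $(J\psi)_j(x)=\psi^\sharp_j(x)\xi(x)$. The symmetry of the family $\chi_j$ gives $\sum_j|\psi_j^\sharp\xi|^2=\sum_j|\psi_j^\sharp\xi'|^2$ pointwise. Both sums thus equal $\frac12\sum_j\mathrm{tr}\,\psi_j^{\sharp\dagger}\psi_j^\sharp$, so $J$ is an isometry.

Let $M$ denote multiplication by $M_j(x)$. We bound the differential entropy of $\psi$ given $Y$ by the Gibbs inequality, using the Gaussian with mean $\psi_1=\mathbb E[\psi|Y]$ and quadratic form $\alpha\delta(A+J^TMJ)$. A conditional mean minimizes the expectation of every nonnegative quadratic form. We may therefore replace $\psi_1$ by $\psi_0$ in the term with $A$, and $J\psi_1$ by $(\phi_j)$ in the term with $M$. The terms with $A$ then cancel, leaving

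$$s\ge\mathbb E|\psi(0)-\psi_0(0)|^2-\sum_j\mathbb E\,M_j|\psi_j^\sharp(0)\xi-\phi_j|^2+\frac{\mathbb E\,\mathrm{Tr}\big[\log(A+J^TMJ)-\log(A+1)\big]}{2\alpha\delta V}.\tag{25}$$

Operator concavity of the logarithm gives $-tJ^TMJ\le\log(J^Te^{-tM}J)$. The Golden-Thompson inequality then yields

$$\tfrac12\mathrm{Tr}\,e^{-t(A+J^TMJ)}\le\tfrac12\mathrm{Tr}\big(e^{-tA}J^Te^{-tM}J\big)=\sum_{j,p}\chi_j(p)^2e^{-tA_p}\int\frac{dx}V\,e^{-tM_j(x)}.\tag{26}$$

For the equality, note that $u_p\perp\Theta u_p$. A normalized plane wave therefore has $V|(J\psi)_j|^2=|\xi_1|^2\chi_j(p)^2+|\xi_2|^2\chi_j(-p)^2$, and $A_p$ is even in $p$.

Insert Eq. (26) into $\log x-\log x'=\int_0^\infty(e^{-tx'}-e^{-tx})\,dt/t$, and put $|p|=1+\delta y$. The summands are dominated by $C/(1+y^2)$. In the limit, the last term of Eq. (25) is at least

$$\sum_j\frac{m_j}\pi\,\mathbb E\int_{\mathbb R}\log\frac{y^2+1-\vartheta+\vartheta M_j}{y^2+1}\,dy\ \ge\ 2\sum_jm_j\,\mathbb E\sqrt{\vartheta M_j}-2 .$$

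The other terms converge by uniform integrability, since the filters act as convolutions with fixed Schwartz functions. For the limiting field we obtain

$$2+s\ge\vartheta^2\,\mathbb E\rho+\sum_j\mathbb E\Big[2m_j\sqrt{\vartheta M_j}-M_j|\psi_j^\sharp(0)\xi-\phi_j|^2\Big].\tag{27}$$

By approximation, Eq. (27) extends to all $Y$-measurable unit vectors $\xi$, square-integrable $\phi_j$, and $M_j$ bounded above and away from zero.

By Sec. II C we may thus take $\xi$ from Sec. II D, $\phi_j=\mathbb E[\psi_j^\sharp(0)|\mathcal P]\xi$, and any such $\mathcal I$-measurable $M_j$. The squared term then has conditional mean $\nu_j$. Optimizing over $M_j$ and removing its cutoffs by monotone convergence gives

$$2+s\ge\vartheta^2\,\mathbb E\Big[\rho+\sum_j\frac{m_j^2}{\nu_j}\Big].\tag{28}$$

Finally, put $\tilde\nu=\sum_j\nu_j\chi_j^2/m_j$. Jensen's inequality gives $\Phi_0(\tilde\nu)\le\sum_jm_j^2/\nu_j$. The measure $\tilde\nu$ arises from $\nu$ by moving mass a distance at most $\varepsilon$. This changes $\mathbb E\Phi_1$ by $O(\varepsilon)$, since $\mathbb E\rho^2\le2I_\infty$.

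Combining Eqs. (11), (14), (22), (24) and (28), with $R\to\infty$, we find

$$\lim\tilde\omega\ge\mathbb E\big[\Phi(n_0,\tilde\nu)-2\lambda\sqrt{n_0}\,\big]-C(\varepsilon+\tau^{-1}).\tag{29}$$

The bracket is at least $\Omega(\mu,\lambda)$. Letting $\varepsilon\to0$ and $\tau\to\infty$ completes the proof of Eq. (6).

## III. Phase diagram

We now minimize $\Phi$. The strength of exchange is measured by

$$k=\int K(e,p)\,d\hat p\in(0,\tfrac12].$$

We show that *there is a threshold $\mu_c$, with*

$$k^{-1/3}<\mu_c<3k^{-1/3},\tag{30}$$

*below which every minimizer has $n_0=0$ and above which every minimizer has $n_0\ge2/\mu^2$. The density jumps at $\mu_c$.*

### A. Order of the transition

Since $K$ is positive semidefinite and rotation invariant, $\iint K\,d\nu\,d\nu\ge k\,\nu(\mathbb S)^2$. For $n_0=0$ the optimal $\nu$ is therefore uniform. This normal state has density $\rho_n$ and grand potential $\Omega_n$ given by

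$$\mu=(1+k)\rho_n-\rho_n^{-2},\qquad \Omega_n=\tfrac12\big(3/\rho_n-\mu\rho_n\big).\tag{31}$$

Consider a minimizer with $n_0>0$, and put $n'=\rho-n_0$. Stationarity in $n_0$ gives $\mu=\rho+\int K(e,p)\,\nu(dp)\ge\rho$. We also have $\Phi_0\ge1/n'$.

The exchange terms of $\Phi_1$ are at least $kn'^2/2$. They are also at least $(k\rho^2-n_0^2)/2$, by the same inequality applied to $\nu$ plus a point mass $n_0$ at $e$. Comparison with the uniform state of density $\rho$ gives, respectively,

$$k\rho^3>1,\qquad n_0\,n'\rho\ge2 .\tag{32}$$

A condensed minimizer thus requires $\mu>k^{-1/3}$ and has $n_0\ge2/\mu^2$. Conversely, the trial state with $n_0=\rho_n/2$ and uniform $\nu=\rho_n/2$ has $\Phi-\Omega_n=1/\rho_n-k\rho_n^2/8$. This is negative once $k\rho_n^3>8$.

Stationarity under a common rescaling of $n_0$ and $\nu$ gives

$$\Phi=\tfrac12(3\Phi_0-\mu\rho).\tag{33}$$

If $n_0>0$, then $\Phi_0>1/\rho$. Comparison with Eq. (31) shows that *every condensed stationary point with $\Phi\le\Omega_n$ has $\rho>\rho_n$.*

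The one-sided derivatives of $-\Omega(\mu,0)$ are the extreme densities of the minimizers. Hence $\Omega_n-\Omega(\mu,0)$ is nonnegative and nondecreasing. Let $\mu_c$ be its largest zero. Above $\mu_c$ all minimizers are condensed. Below it they all have density $\rho_n$ and are therefore normal.

Taking a limit of minimizers as $\mu\downarrow\mu_c$, we obtain one with $n_0\ge2/\mu_c^2$. Its density exceeds $\rho_n(\mu_c)$, so the transition is first order. The bounds (30) follow from Eq. (32) and from $k\rho_n(\mu_c)^3\le8$.

### B. Condensate and the mean-field limit

The grand potential (4) is concave in $\mu$ and $\lambda$. Its derivatives therefore converge wherever those of $\Omega$ exist, and otherwise accumulate between the one-sided derivatives. This transfers the density jump to the many-body system as $g\to0$. It also gives the Bogoliubov quasi-average

$$\lim_{\lambda\downarrow0}\ \lim_{g\to0}\ \lim_{L\to\infty}\frac{\mathrm{Re}\langle\hat A_Q\rangle}{\sqrt{n_*V}}=\max_{\rm minimizers}\sqrt{n_0}\quad\begin{cases}=0,&\mu<\mu_c,\\ \ge\sqrt2/\mu,&\mu\ge\mu_c.\end{cases}\tag{34}$$

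Here the expectation is in the Gibbs state of Eq. (4), and the inner limits may be any accumulation points.

The field $\lambda$ selects a plane wave. The maps $\psi\to\psi^\sharp\xi$ turn it into spin stripes with the same leading grand potential, as is familiar at $T=0$ [18].

For $\mu<\mu_c$ and zero field, no mode carries a finite fraction of the particles in the limit. Indeed, Eqs. (6), (22) and (29) at zero field imply

$$2\lambda'\,\mathbb E|\psi_e|\le\Omega(\mu,0)-\Omega(\mu,\lambda')$$

for every $e\in\mathbb S$ and $\lambda'>0$. The right side is $o(\lambda')$, so the limiting momentum distribution has no atoms. For every $\mu$, Eq. (12) also bounds the density at $p=0$ by $O(\delta)$. The uniform condensate of Ref. [3] thus has no counterpart at leading order here.

To approach the mean-field model, take regime (A) with $w_\gamma(x)=\gamma^dw(\gamma x)$, where $w$ is smooth and of positive type. For small $\gamma$, the constant $k$ is of order $\gamma^{d-1}$. By Eqs. (30) and (31), and since $\rho\le\mu$ in the condensed phase, both coexisting densities satisfy

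$$n\asymp\Big(\frac{T^2}{g\,\gamma^{d-1}}\Big)^{1/3}.\tag{35}$$

The modulated phase is present for every finite range $1/\gamma$ and recedes to infinite density as $\gamma\to0$. At $K=0$ every minimizer has $n_0=0$, in agreement with Ref. [3].

### C. Dilute Weyl gas

In regime (B), $K=(1+p\cdot q)/2$ and $k=1/2$, whatever the shape of the potential.

Consider a condensed minimizer. Its moment $\int p\,\nu(dp)$ is parallel to $e$, since otherwise averaging around $e$ would lower $\Phi$. Write this moment as $-je$, and let $\theta$ be the angle between $p$ and $e$. The stationarity conditions are

$$\mu=\rho+\tfrac12(n'-j),\qquad \nu(p)^{-2}=n_0\cos^2\tfrac\theta2+j\sin^2\tfrac\theta2 .\tag{36}$$

A singular part of $\nu$ can sit only where the last expression vanishes. Positivity requires $j\ge0$. For $j=0$ the resulting $\nu$ would have a strictly negative moment along $e$, a contradiction. Thus $j=t^2n_0$ with $t>0$, and there is no singular part.

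The angular integrals are elementary:

$$n'=\frac2{\sqrt{n_0}\,(1+t)},\qquad j=\frac{2(1-t)}{3\sqrt{n_0}\,(1+t)^2},\qquad \Phi_0=\frac{2\sqrt{n_0}\,(1+t+t^2)}{3(1+t)}.$$

The condensed equation of state is therefore parametrized by $0<t<1$:

$$n_0^3=\frac{4(1-t)^2}{9t^4(1+t)^4},\qquad \frac\rho{n_0}=\frac{1-t+3t^2+3t^3}{1-t},\qquad \frac\mu{n_0}=\frac{1-t+4t^2+5t^3}{1-t}.\tag{37}$$

Coexistence is found by equating Eqs. (31) and (33) at equal $\mu$, and this condition has a single root. To see this, note that $d\mu/dt$ has the sign of $-4-2t+20t^2+7t^3-3t^4$. This polynomial is convex on $(0,1)$ and changes sign once, so there are two monotone branches. By Sec. III A, on either branch $\Phi-\Omega_n$ can cross zero only downward as $\mu$ grows. On the branch with $t\to1$ we have $\mu\to\infty$ and $n_0n'\rho\to1$. The comparison that led to Eq. (32) then gives $\Phi>\Omega_n$, so this branch has no crossing.

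Solving the algebraic condition on the other branch gives

$$t\approx0.366,\qquad\mu_c\approx3.17,\qquad\rho_n\approx2.24,\qquad\rho\approx2.65,\qquad n_0\approx1.42 .\tag{38}$$

The density jumps by about 18%, and the condensate fraction jumps from zero to about 0.54. In physical units, with $\kappa=mv/\hbar$, the relation $n=\rho n_*$ reads

$$k_BT=\Big(\frac{2\pi}\rho\Big)^{3/2}\frac{\hbar^2\sqrt{a\,n^3}}{m\kappa^2}.\tag{39}$$

The prefactor is about 4.7 on the normal side of the coexistence region and 3.7 on the condensed side. These values apply as $\kappa a\to0$ at fixed $k_BT/(mv^2)$.

## IV. Summary and outlook

We have determined the leading interaction contribution to the grand potential of the Weyl gas and the planar Rashba gas with finite-range repulsion. The derivation starts from the quantum Hamiltonian in the thermodynamic limit. For the dilute Weyl gas it is nonperturbative in the potential.

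Where the mean-field model of Ref. [3] has no modulated phase, exchange produces a first-order transition to a condensate with $Q\neq0$, in the sense of Eq. (34). Equation (35) shows how this phase disappears in the Kac limit.

The proof gives no rate of convergence. It does not establish a singularity of $\omega$ at fixed $g>0$, nor does it determine correlations at the largest distances. There one expects phase fluctuations to reduce the order of the Weyl condensate to an algebraic one, a possibility of the kind raised in Ref. [3]. We have also not treated hard cores, spin-dependent forces, or Rashba coupling in $d=3$, where the power law in Eq. (9) is replaced by a logarithm.
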